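# Calabi–Yau threefolds of Picard number one near the Castelnuovo line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Calabi–Yau threefolds whose Picard group is generated by an ample line bundle $L$ with $L^3\le 3h^0(L)-8$, with no assumption on the linear system $|L|$. At most sixteen Hilbert polynomials occur, and for fourteen of them we determine all the threefolds.

We deduce that a Calabi–Yau threefold homeomorphic to a member of one of the thirteen classical families of weighted complete intersections is itself a weighted complete intersection. In particular, smooth projective limits of complete intersection threefolds of type $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$ are complete intersections.

## 1. Introduction

The basic examples of Calabi–Yau threefolds of Picard number one are the thirteen families of smooth weighted complete intersections
$$X_5,\ X_6,\ X_8,\ X_{10},\ X_{2,4},\ X_{3,3},\ X_{2,6},\ X_{3,4},\ X_{4,4},\ X_{4,6},\ X_{6,6},\ X_{2,2,3},\ X_{2,2,2,2}.$$
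It is natural to ask whether such equations describe the whole moduli space. The difficulty is that the polarisation can acquire base points in a smooth limit. This happens for quintic surfaces [Ho], and Mori's question [Mo] whether smooth limits of hypersurfaces of prime degree and dimension at least three are hypersurfaces is still open. Its analogue for complete intersections fails for surfaces of type $(3,7)$ [DLT].

Oguiso [Og] classified polarised Calabi–Yau threefolds of $\Delta$-genus at most two, which covers six of the thirteen families. Ottem and Schreieder [OS] characterised the quintic by its numerical invariants. To our knowledge the remaining six families have not been treated. The classification results in $\mathbb P^6$ and $\mathbb P^7$ of [KK, CGKK] concern threefolds that are already embedded.

We call a Calabi–Yau threefold $X$ *prime* if $\operatorname{Pic}X=\mathbb ZL$ with $L$ ample, and we set
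$$d=L^3,\qquad h=h^0(L)=\tfrac16L^3+\tfrac1{12}c_2(X)L.$$
If $|L|$ is birational, Castelnuovo's bound gives $d\ge 3h-10$. Our main result covers everything below this line, together with the first three lines starting from it.

**Theorem 4.1.** *Let $X$ be a prime Calabi–Yau threefold with $d\le 3h-8$, that is, with $c_2(X)L\ge 2L^3+32$.*

1. *The pair $(d,h)$ is one of the sixteen pairs in Table 1.*
2. *If $(d,h)\ne(7,5),(10,6)$, then $X$ is as described in the table.*

**Table 1.** Prime Calabi–Yau threefolds with $d\le 3h-8$

| $(d,h)$ | $c_2L$ | $X$ |
|---|---|---|
| $(1,3)$ | 34 | $X_{10}\subset\mathbb P(1^3,2,5)$ |
| $(2,4)$ | 44 | $X_8\subset\mathbb P(1^4,4)$ |
| $(3,4)$ | 42 | $X_{3,6}\subset\mathbb P(1^4,2,3)$ |
| $(4,4)$ | 40 | $X_{4,4}\subset\mathbb P(1^4,2^2)$ |
| $(4,5)$ | 52 | $X_{2,6}\subset\mathbb P(1^5,3)$ |
| $(5,5)$ | 50 | $X_5\subset\mathbb P^4$ |
| $(6,5)$ | 48 | $X_{3,4}\subset\mathbb P(1^5,2)$ |
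| $(7,5)$ | 46 | see Remark 4.5 |
| $(8,6)$ | 56 | $X_{2,2,4}\subset\mathbb P(1^6,2)$ |
| $(9,6)$ | 54 | $X_{3,3}\subset\mathbb P^5$ |
| $(10,6)$ | 52 | see Remark 4.5 |
| $(10,7)$ | 64 | double cover of the smooth quintic del Pezzo threefold, branched on a quartic section |
| $(12,7)$ | 60 | $X_{2,2,3}\subset\mathbb P^6$ |
| $(13,7)$ | 58 | cut out in $\mathbb P^6$ by five Pfaffians of degrees $2,3,3,3,3$ |
| $(15,8)$ | 66 | cubic section of a fourfold in $\mathbb P^7$ cut out by five Pfaffian quadrics |
| $(16,8)$ | 64 | $X_{2,2,2,2}\subset\mathbb P^7$ |

Together with two cases of degree at most two, this answers the question for all thirteen families.

**Corollary 4.3.** *A Calabi–Yau threefold homeomorphic to a member $X_0$ of one of the thirteen families is a weighted complete intersection, deformation equivalent to $X_0$. The moduli space of such threefolds is irreducible.*

We recover the section ring of $L$ from its restriction to a curve, where $L$ becomes a theta characteristic, or to a set of points. This is the hyperplane section principle of Mori and Reid [Mo, Re]. Curves and surfaces allow many more rings than appear in Table 1. They are ruled out because the section ring of a prime threefold is factorial. In geometric form, as the irreducibility of all members of $|L|$, this idea is used in [OS].

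Section 2 collects the algebraic consequences of factoriality. In Section 3 we show that the map given by $|L|$ is generically finite and analyse it according to its degree. The results are assembled in Section 4.

**Notations and conventions.** We work over $\mathbb C$.

- A Calabi–Yau threefold is a smooth projective threefold with $K_X\sim0$ and $h^1(\mathcal O_X)=0$. Varieties are integral.
- $X_{d_1,\dots,d_c}$ denotes a weighted complete intersection with equations of degrees $d_1,\dots,d_c$. A variable may appear linearly in an equation. Thus $X_{3,6}$ includes $X_6\subset\mathbb P(1^4,2)$, and $X_{2,2,4}$ includes $X_{2,4}\subset\mathbb P^5$.
- The Pfaffians of a skew matrix of odd size are its submaximal Pfaffians.

## 2. Section rings and quadrics

Here we fix the notation and gather the algebraic tools. Throughout, $X$ is a prime Calabi–Yau threefold. We put $r=h-3$, so that our main hypothesis reads $d\le 3r+1$. The map given by $|L|$ is $\phi\colon X\dashrightarrow\mathbb P^{r+2}$, and $T$ is the closure of its image.

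### 2.1. The section ring

By Kodaira vanishing and Serre duality, $R=\bigoplus_{m\ge0}H^0(mL)$ is a Gorenstein ring of dimension four with $\omega_R\cong R$. It is factorial because $\operatorname{Pic}X=\mathbb ZL$. By Riemann–Roch its Hilbert series is $N(t)/(1-t)^4$, where
$$N(t)=1+(r-1)t+(d-2r)t^2+(r-1)t^3+t^4. \tag{2.1}$$

Elements of $R_1$ whose zero locus has the expected codimension form a regular sequence. Together with lifts of minimal generators of the quotient ring, they minimally generate $R$. If the zero locus is a surface or a curve, the quotient is its section ring.

The *codimension* of $R$ is the number of its minimal generators minus four. If it is at most two, then $R$ is a complete intersection, and (2.1) determines the degrees of the relations.

In codimension three we use the theorem of Buchsbaum and Eisenbud [BE]. Let $w$ be the sum of the degrees of the generators. The minimal relations, of degrees $d_1,\dots,d_{2k+1}$, are the Pfaffians of a skew matrix of size $2k+1$. Its $(i,j)$ entry has degree $w-d_i-d_j$, and is zero unless this degree is positive. Over the polynomial ring on the generators, the numerator of the Hilbert series is
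$$1-\sum t^{d_i}+\sum t^{w-d_i}-t^w.$$

**Remark 2.1.** Suppose that this numerator equals $(1-t^a)(1-t^b)(1-t^c)$, with $w$ odd and $a,b,c<w/2$. Then the $d_i$ consist of $a,b,c$ and $k-1$ pairs with sum $w$. If $k=2$, the entry indexed by the pair is zero. The relations of degrees $a,b,c$ then have the form $f_1f_2-f_3f_4$, with all $f_i$ in the irrelevant ideal.

### 2.2. Quadrics containing the image

**Lemma 2.2.** *No quadric of rank at most four contains $T$. In particular, $T$ is not contained in a nondegenerate variety of minimal degree and codimension at least two.*

*Proof.* Such a quadric has an equation $\ell_1\ell_2-\ell_3\ell_4$ with $\ell_i$ linear. Every nonzero element of $R_1$ is prime. So if $\ell_1\ell_2=\ell_3\ell_4$ in $R$, the same identity holds between polynomials. For the second statement, the ideal of such a variety contains nonzero $2\times2$ determinants of linear forms. ∎

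**Lemma 2.3.** *Let $(n_{ij})$ be a $5\times5$ skew matrix of linear forms whose Pfaffians vanish on $T$ and span a space of dimension at least two. Then the five Pfaffians are linearly independent. They define a variety of codimension three and degree five whose homogeneous coordinate ring is factorial.*

*Proof.* View the matrix as a linear map $\mathbb C^h\to\bigwedge^2\mathbb C^5$ with image $\Lambda$. We claim that $\Lambda^\perp$ contains no nonzero decomposable form.

Otherwise we may assume $n_{12}=0$. Three of the Pfaffians are then the minors of
$$\begin{pmatrix}n_{13}&n_{14}&n_{15}\\ n_{23}&n_{24}&n_{25}\end{pmatrix},$$
and they vanish identically by Lemma 2.2. After row and column operations this matrix therefore has a zero row, or only one nonzero column. In the first case at most one Pfaffian is nonzero. In the second case the other two Pfaffians are products of linear forms, so they vanish too. Both cases contradict the hypothesis.

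Thus $\mathbb P(\Lambda^\perp)$ misses the Grassmannian projectively dual to $G(2,5)\subset\mathbb P^9$. It follows that $\dim\Lambda^\perp\le3$ and that $\mathbb P(\Lambda)$ is transversal to $G(2,5)$. The intersection is smooth and projectively normal, of dimension at least three. By the Lefschetz theorem its Picard group is generated by the hyperplane class, so its coordinate ring is factorial. The Pfaffians define this intersection or a cone over it. ∎

### 2.3. Castelnuovo theory

Let $\Gamma\subset\mathbb P^{r-1}$ be a general hyperplane section of a nondegenerate integral curve of degree $m$ and geometric genus $g$ in $\mathbb P^r$. Its Hilbert function satisfies [EH, Ch. III]
$$h_\Gamma(1)=r,\qquad h_\Gamma(i+1)\ge\min\{m,\ h_\Gamma(i)+r-1\},\qquad g\le\sum_{i\ge1}\bigl(m-h_\Gamma(i)\bigr). \tag{2.2}$$

The three cases of the next statement are due to Castelnuovo, to Fano and Eisenbud–Harris [EH], and to Petrakiev [Pe].

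**Theorem 2.4.** *Suppose that $h_\Gamma(2)=2r-1+j$ and $m\ge 2r+1+2j$, where either $j=0$ and $r\ge3$, or $j=1$ and $r\ge4$, or $j=2$ and $r\ge6$. Then $\Gamma$ lies on a curve of degree at most $r-1+j$.*

## 3. The map given by $|L|$

In this section $h\ge3$. All members of $|L|$ are integral, so there is no fixed divisor. For the same reason $T$ is not a curve.

Let $p\colon\tilde X\to X$ be a resolution of the base locus. We write $L$ for $p^*L$ as well, and $L=M+F$, where $|M|$ is free and $F\ge0$ is exceptional. Let $\mu\colon\tilde X\to T$ be the morphism given by $|M|$.

Every exceptional divisor appears in $K_{\tilde X}$ with positive coefficient. So for a curve $C$ moving in a covering family of $\tilde X$,
$$FC>0\ \Longrightarrow\ K_{\tilde X}C>0. \tag{3.1}$$

### 3.1. Base locus and dimension of the image

The following lemma is essentially contained in [OS, §2].

**Lemma 3.1.** *We have $d\ge LM^2\ge M^3$. If $M^3>0$, then:*

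1. *$M^3=d$ if and only if $|L|$ is free;*
2. *if $M^3=d-1$, the base scheme is a reduced point;*
3. *if $M^3<d$, then $K_{\tilde X}M^2>0$.*

*Proof.* The inequalities hold because $L$ and $M$ are nef. Since $L^2M=d$, the Hodge index theorem gives $(LM^2)^2\ge d\,M^3$.

If $M^3<d$, this forces $FM^2>0$, and (3) follows from (3.1). If $M^3\ge d-1$, it forces $LM^2=d$, so the base locus is finite. Then $d-M^3$ is the sum of the multiplicities of the base ideal, which gives (1) and (2). ∎

**Lemma 3.2.** *Suppose that $T$ is a surface, and let $C$ be a component of a general fibre of $\mu$.*

1. *If $d\ge2$, then $LC\ge2$.*
2. *If $h\ge4$, then $LC\ge3$.*

*Proof.* Since $FC=LC>0$, the curve $C$ has genus at least two by (3.1).

Let $S\in|L|$ be general, and let $\nu\colon S'\to S$ be the minimal resolution of its normalisation. By adjunction and the negativity lemma,
$$\nu^*L=K_{S'}+\Delta,\qquad \Delta\ge0.$$
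The preimage of the singular locus of $S$ is contained in the union of $\operatorname{Supp}\Delta$ and some $(-2)$-curves. We may assume that $C$ lies over $S$. Its transform $C'\subset S'$ moves, so $\Delta C'\ge0$, and
$$LC+C'^2\ge 2+\Delta C'. \tag{3.2}$$

(1) If $LC=1$, then $C'^2\le 1/d<1$ by the Hodge index theorem. This contradicts (3.2).

(2) Let $B$ be the normalisation of the hyperplane section of $T$ corresponding to $S$. A resolution of $T$ has irregularity zero, being dominated by $X$. If $B$ were rational, the hyperplane class on this resolution would have $\deg T+2$ sections. These pull back to sections of $L$, so $T$ would have minimal degree. As $h\ge4$, it would lie on a quadric of rank at most four, against Lemma 2.2.

So $B$ has positive genus. Then $f\colon S'\to B$ is a morphism and $C'^2=0$. By (3.2) it is enough to show that $\Delta C'>0$.

Suppose not. Then $f$ maps the preimage of the singular locus of $S$ to a finite set $\Sigma$. Hence $f$ descends to a continuous map $S\to B/\Sigma$, where $\Sigma$ is collapsed to a point. In rational cohomology $H^1(B/\Sigma)\to H^1(B)$ is surjective and $H^1(B)\to H^1(S')$ is injective, so $H^1(S,\mathbb Q)\neq0$. But $S$ is an ample divisor in the smooth threefold $X$, and the Lefschetz theorem gives $H^1(S,\mathbb Q)=H^1(X,\mathbb Q)=0$. ∎

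*For the rest of this section we assume $h\ge4$ and $d\le3r+1$.*

**Proposition 3.3.** *The map $\phi$ is generically finite.*

*Proof.* If $T$ were a surface, Lemmas 3.1 and 3.2 would give $d\ge LM^2\ge3\deg T\ge3(r+1)$. ∎

We denote the degree of $\phi$ by $e$, so that $e\deg T=M^3\le d$.

### 3.2. Maps of degree at least two

**Proposition 3.4.** *If $e=2$, then one of the following holds.*

1. *$(d,h)$ is $(6,5)$, $(8,6)$ or $(10,7)$, and $X$ is a double cover of a smooth del Pezzo threefold of degree $d/2$, branched on a quartic section.*
2. *$(d,h)=(4,5)$ and $|L|$ is free.*
3. *$(d,h)$ is $(2,4)$ or $(3,4)$.*

*Proof.* The covering involution $\iota$ is an isomorphism in codimension one because $K_X\sim0$. It therefore preserves $L$ and is biregular. We linearise $L$ so that $\iota$ acts trivially on $R_1$. Write $R=R^+\oplus R^-$ for the eigenspace decomposition and put $Y=X/\iota$.

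Suppose that $\iota$ fixes no divisor pointwise. Then $Y$ has canonical singularities and $2K_Y\sim0$, so a resolution of $T$ has Kodaira dimension zero. In particular $T\neq\mathbb P^3$, so $r\ge2$. The normalised curve section of $T$ satisfies $2g-2\ge2\deg T$, and Clifford's theorem gives $\deg T\ge2r$. Then $4r\le d\le3r+1$, a contradiction.

The fixed divisor is smooth and its components are ample, so it is irreducible. Let $y\in R_k$ be its equation. Some element of $R_1$ is nonzero at its general point, so $\iota$ acts trivially on the fibres of $L$ along it. It follows that $y\in R^-$, that $R^-=yR^+$, and that $k\ge2$. The Hilbert series of $R^+$ is therefore
$$\frac{N(t)}{(1+t^k)(1-t)^4}.$$
Since $2L$ descends to an ample line bundle on $Y$, this series has poles only at $t=\pm1$. So every root of $1+t^k$ other than $-1$ is a root of $N$.

This gives $k\le5$, and $k=5$ would give $r=0$. Substituting the roots in (2.1) leaves three cases:
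$$k=2,\ d=2r+2;\qquad k=3,\ d=r+2;\qquad k=4,\ (d,r)=(2,1).$$

If $k=3$, then $2r\le2\deg T\le r+2$. So either $(d,h)=(3,4)$, or $(d,h)=(4,5)$ and $M^3=d$.

Let $k=2$. At a fixed point with $y\ne0$, the involution would act by $-1$ on the fibre of $2L$, which is impossible. Hence $Y$ is smooth and $L$ descends to a line bundle $A$ with
$$\operatorname{Pic}Y=\mathbb ZA,\qquad K_Y=-2A,\qquad A^3=r+1.$$
The system $|A|$ is birational. By the classification of del Pezzo threefolds [Fu, §8], $Y$ is a cubic, an intersection of two quadrics, or a linear section of $G(2,5)$. Finally $R=R^+[y]/(y^2-f)$ with $f\in R^+_4$. ∎

**Proposition 3.5.** *If $e\ge3$, then $h=4$.*

*Proof.* If $h\ge6$, Lemma 2.2 gives $\deg T\ge r+1$, and so $e\le2$.

Let $h=5$, so that $d\le7$. Then $e=3$ and $T$ is a quadric, which is smooth by Lemma 2.2. If $d=7$, the base scheme is a reduced point. The exceptional divisor of its blow-up maps onto a plane in $T$, which is impossible.

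If $d=6$, then $|L|$ is free. So $R$ is a maximal Cohen–Macaulay module of rank three over the coordinate ring $A$ of $T$. The trace splits $R=A\oplus A'$, and by (2.1) the Hilbert series of $A'$ is
$$(2t^2+t^3+t^4)/(1-t)^4.$$
A graded maximal Cohen–Macaulay $A$-module of rank two is either free or a twist of the spinor module [Kn]. Its numerator is then $(t^a+t^b)(1+t)$ or $4t^a$, a contradiction. ∎

**Proposition 3.6.** *If $h=4$, or if $(d,h)=(4,5)$ and $|L|$ is free, then $X$ is as in Table 1.*

*Proof.* Suppose first that $|L|$ is free. The quotient of $R$ by four general linear forms is an Artinian Gorenstein ring. Its Hilbert function is $(1,0,d-2,0,1)$ with $2\le d\le4$, or $(1,1,0,1,1)$. By duality its minimal generators have degrees $(4)$, $(2)$, $(2,2)$ or $(1,3)$. So $R$ has codimension at most two, and $X$ is $X_8$, $X_6$, $X_{4,4}$ or $X_{2,6}$.

Now let $h=4$ and suppose that $|L|$ is not free. We have $e\ge2$ because $T=\mathbb P^3$. By Proposition 3.4, $d\in\{3,4\}$ and $e=d-1$. The base scheme is thus a reduced point $P$.

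Two general members of $|L|$ meet in a smooth curve $C$ of genus $d+1$. On it $\theta=L|_C$ satisfies $2\theta=K_C$, and $|\theta|=P+|G|$ with $|G|$ a free pencil of degree $d-1$. The map
$$H^0(\theta)\otimes H^0((i-1)\theta)\longrightarrow H^0(i\theta-P)$$
is surjective for $i\ge3$, by the base point free pencil trick. Indeed, for $i\ge4$ we have $H^1((i-1)\theta-G)=0$. For $i=3$ the kernel $H^0(K_C-G)$ has dimension three, so the image has dimension $2d-1=h^0(3\theta-P)$.

Both $|2\theta|$ and $|3\theta|$ are free. It follows that $R$ is minimally generated by $R_1$, by $d-2$ elements of degree two, and by one element $z$ of degree three. If $d=3$, the codimension is two and $X=X_{3,6}$.

It remains to exclude $d=4$. Here the codimension is three, $w=11$, and the numerator is $(1-t^3)(1-t^4)^2$. There is no relation of degree two. Let $2k+1$ be the number of minimal relations.

- If $k=1$, no relation contains a pure power of $z$. The point where only $z$ is nonzero then lies on $X$. It is a base point of $|iL|$ for every $i$ prime to three, which is absurd.
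- If $k\ge3$, the cubic relation is a sum of products of at least three entries. It is then a polynomial in the linear forms alone, although $T=\mathbb P^3$.
- If $k=2$, Remark 2.1 shows that the cubic relation is $\ell_1q_1-\ell_2q_2$, with $\ell_i$ of degree one and $q_i$ of degree two. The $\ell_i$ are independent, since otherwise the relation would factor. By factoriality $q_1=\ell\ell_2$ and $q_2=\ell\ell_1$ in $R$ for some $\ell\in R_1$. These are identities of polynomials, as there is no relation of degree two. So the cubic relation is zero, a contradiction. ∎

### 3.3. Birational maps

We now assume $e=1$, so that $r\ge2$. Put $m=M^3=\deg T$. Let $C\subset\tilde X$ be the intersection of two general members of $|M|$, and let $g$ be its genus. Let $\Gamma=T\cap\mathbb P^{r-1}$ be a general hyperplane section of $\mu(C)$. By adjunction and Lemma 3.1,
$$g=m+1\ \text{ if $|L|$ is free},\qquad g\ge m+2\ \text{ otherwise}. \tag{3.3}$$

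**Lemma 3.7.** *Either $|L|$ is free and $m=d\ge3r-1$, or the base scheme is a reduced point and $m=d-1=3r$.*

*Proof.* By (2.2) we have $g\le m-1$ if $m\le3r-2$, and $g\le m+1$ if $m=3r-1$. The claim follows from (3.3), Lemma 3.1 and $d\le3r+1$. ∎

**Lemma 3.8.**

1. *Restriction identifies the quadrics through $T$ with the quadrics through $\Gamma$.*
2. *If $\Gamma$ satisfies the hypotheses of Theorem 2.4, then $T$ lies on a fourfold of degree at most $r-1+j$.*
3. *If $r\ge4$, or if $r=3$ and $m$ is odd, then $h_\Gamma(2)\ge2r$.*

*Proof.* (1) Restriction is injective because $T$ is integral and nondegenerate. By Lemma 3.7, $C$ maps isomorphically to a curve $\{x_0=x_1=0\}\subset X$, whose section ring is $R/(x_0,x_1)$. In particular every section of $M|_C$ is a linear form.

Let $\Gamma$ be cut out by $x_2$. On $C$, a quadric through $\Gamma$ equals $x_2$ times a linear form. After subtracting this product it lies in $x_0R_1+x_1R_1$, so it lifts to a quadric through $T$.

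(2) Since $m>2(r-1+j)$, some component $E$ of the curve in Theorem 2.4 contains more than $2\deg E$ points of $\Gamma$. It lies on every quadric through $\Gamma$. It is nondegenerate because $\Gamma$ is in linearly general position.

A nondegenerate variety of dimension at least two in $\mathbb P^{r-1}$ imposes at least $3r-3>h_\Gamma(2)$ conditions on quadrics. So $E$ is a component of the intersection of the quadrics through $\Gamma$. By (1) and Bertini's theorem, $E=V\cap\mathbb P^{r-1}$ for a four-dimensional component $V$ of the intersection of the quadrics through $T$. Since $E$ meets $\Gamma$ and the subspace is general, $T\subset V$.

(3) Otherwise $h_\Gamma(2)=2r-1$, and by (2) the image $T$ lies on a fourfold of minimal degree and codimension $r-2$. By Lemma 2.2, $r=3$ and this fourfold is a quadric of rank at least five. Its coordinate ring is factorial, so $m$ is even. ∎

**Corollary 3.9.** *The system $|L|$ is free, except possibly when $(d,h)=(7,5)$.*

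*Proof.* Suppose that $m=3r=d-1$ and $r\ge3$. Then $h_\Gamma(2)\ge2r$ by Lemma 3.8. So (2.2) gives $g\le2r+r+1=m+1$, against (3.3). ∎

From now on $|L|$ is free. The coordinate ring of $\Gamma$ is a subring of the quotient of $R$ by three general linear forms. By (2.1) this quotient has Hilbert function $1,\ r,\ d-r,\ d-1,\ d,\ d,\dots$ Hence
$$h_\Gamma(2)\le d-r\le2r+1,\qquad h_\Gamma(3)\le d-1. \tag{3.4}$$
Comparing with (2.2), we also find that
$$R\text{ is generated in degree one if }h_\Gamma(2)=d-r. \tag{3.5}$$

**Proposition 3.10.** *We have $r\le5$. If $r=5$ and $h_\Gamma(2)=10$, then $d=15$ and $X$ is as in Table 1.*

*Proof.* Suppose that $r\ge6$, or that $r=5$ and $h_\Gamma(2)=10$. By Lemma 3.8 and (3.4) we have $h_\Gamma(2)=2r-1+j$ with $j\in\{1,2\}$, and $d\ge3r-1+j\ge2r+1+2j$. So $T$ lies on a fourfold $V$ of degree $\epsilon\le r-1+j$. By Lemma 2.2, $\epsilon\ge r$.

The curve $E=V\cap\mathbb P^{r-1}$ contains $\Gamma$. By [GLP], hypersurfaces of degree at least $\epsilon-r+2$ cut out complete linear systems on $E$. In particular cubics do. By (3.4), $\Gamma$ fails to impose independent conditions on cubics, so $H^1(\mathcal I_{\Gamma/E}(3))\neq0$. Duality gives
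$$2p_a(E)-2\ge3\epsilon-d\ge3(\epsilon-r)-1.$$
For $\epsilon\in\{r,r+1\}$ this implies $p_a(E)\ge\epsilon-r+1$, which is Castelnuovo's maximum. Hence $E$, and with it $V$, is arithmetically Cohen–Macaulay. The coordinate ring $A$ of $V$ has Hilbert series
$$\frac{1+(r-2)t+(\epsilon-r+1)t^2}{(1-t)^5}.$$

*Case $\epsilon=r+1$.* The first two nonzero graded pieces of the canonical module of $A$ have dimensions $2$ and $r+8$. Let $s_1,s_2$ be a basis of the first. Since $\dim A_1=r+3$, the relations $\ell s_1=\ell's_2$ with $\ell,\ell'$ linear form a space of dimension at least $r-2\ge2$.

The canonical module is torsion free of rank one. So there are independent linear forms $\ell_1,\ell_2$ and linear forms $\ell_1',\ell_2'$ with $\ell_1'/\ell_1=\ell_2'/\ell_2=s_1/s_2$ on $V$. This function is not constant, so $\ell_1\ell_2'-\ell_2\ell_1'$ is a nonzero quadric containing $T$. This contradicts Lemma 2.2.

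*Case $\epsilon=r=5$.* Here $E$ is a linearly normal quintic of arithmetic genus one, so $A$ is Gorenstein of codimension three. By [BE], $V$ is defined by the Pfaffians of a $5\times5$ skew matrix of linear forms. By Lemma 2.3, $A$ is factorial, so $T$ is a hypersurface section of $V$. Since $15\le d\le16$, we get $d=15$, and $X\cong T$ by (3.5).

*Case $\epsilon=r\ge6$.* Project $V$ successively from $r-5$ general points of itself. The image is a fourfold $V'\subset\mathbb P^7$ of degree five whose curve sections have arithmetic genus one. As before, it is defined by five Pfaffian quadrics. These vanish on $T$, so the coordinate ring of $V'$ is factorial by Lemma 2.3. But $V'$ contains a linear $\mathbb P^3$, the image of the tangent space at the last centre of projection. This is a contradiction. ∎

**Lemma 3.11.** *If $r=4$ and $d=13$, then $h_\Gamma(2)=9$.*

*Proof.* Otherwise $h_\Gamma(2)=8$, and the quadrics through $T\subset\mathbb P^6$ form a pencil $\langle q_1,q_2\rangle$. Every threefold in a smooth five-dimensional quadric has even degree. So, by Lemma 2.2, every member of the pencil has rank five or six.

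By Kronecker's normal form [Ga, Ch. XII], the pencil is an orthogonal sum of Jordan blocks and of singular blocks $\sum_{i=1}^ku_i(v_{i-1}+tv_i)$. A singular block has constant rank $2k$, while a Jordan block drops rank at its eigenvalue. Hence the generic rank is six, and distinct Jordan blocks have distinct eigenvalues.

Fix a general hyperplane. It meets a general member of the pencil in a smooth four-dimensional quadric, which contains a fixed surface of degree 13. The class of this surface is $a\Pi+b\Pi'$, where $\Pi,\Pi'$ are planes of the two families. Since $a+b=13$, we have $a\ne b$, so monodromy does not exchange the families. The discriminant of the sum of the Jordan blocks is therefore a square, and every Jordan block has even size.

Now each block, of either kind, has generic rank $2k$ for some $k$ and lies in an ideal generated by $k$ linear forms. Thus
$$q_1=\sum_{i=1}^3\ell_ia_i,\qquad q_2=\sum_{i=1}^3\ell_ib_i,$$
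with $\ell_i,a_i,b_i$ linear and the $\ell_i$ independent.

Over the fraction field of $R$, the cross product $a\times b$ is a multiple of the vector $\ell$. Since $R$ is factorial, $a\times b=s\ell$ with $s\in R_1$. The three quadrics $s\ell-a\times b$, together with $q_1$ and $q_2$, are the Pfaffians of a $5\times5$ skew matrix of linear forms. By Lemma 2.3 there are five independent quadrics through $T$, a contradiction. ∎

**Proposition 3.12.** *If $\phi$ is birational, then $(d,h)$ appears in Table 1. If moreover $(d,h)\ne(7,5),(10,6)$, then $X$ is as described there.*

*Proof.* We set these two pairs aside. Then $|L|$ is free, $2\le r\le5$ and $3r-1\le d\le3r+1$.

*Case $r=2$.* If $d=5$, then $X$ is a quintic by (3.5).

If $d=6$, the quotient $\bar R$ of $R$ by four general linear forms has Hilbert function $(1,1,2,1,1)$. A generator $x$ of $\bar R_1$ has $x^2\ne0$, because $T$ is not a quadric. By duality $x^2\bar R_2\neq0$. So $\bar R$ is generated by $x$ and one element of degree two, and $X=X_{3,4}$.

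*Case $r=3$.* If $d=8$, then $h_\Gamma(2)=5$. If $d=9$, then $h_\Gamma(2)=6$ by Lemma 3.8. In both cases $R$ is generated in degree one and has codimension two. So $X$ is $X_{2,4}$ or $X_{3,3}$.

*Case $r=4$.* Lemma 3.8 and (3.4) give $d\in\{12,13\}$. By Lemma 3.11 and (3.5), $R$ is generated in degree one. It has codimension three and a quadratic relation, so the skew matrix has size at most five.

If $d=13$, the numerator is $1-t^2-4t^3+4t^4+t^5-t^7$. The relations are then five Pfaffians of degrees $2,3,3,3,3$.

If $d=12$, the numerator is $(1-t^2)^2(1-t^3)$. Size five would give a quadric of rank at most four, by Remark 2.1. So $X=X_{2,2,3}$.

*Case $r=5$.* By Lemma 3.8, (3.4) and Proposition 3.10 we may assume $h_\Gamma(2)=11$ and $d=16$. Then $R$ is generated in degree one, and exactly four independent quadrics contain $X\cong T\subset\mathbb P^7$.

We claim that they have no linear syzygy. Suppose that $\sum_{i=1}^k\ell_iq_i=0$ with $k$ minimal, so that the $\ell_i$ are independent and so are the $q_i$. Exactness of the Koszul complex gives $q=D\ell$, where $D$ is a $k\times k$ skew matrix of linear forms.

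If $k\le3$, the $q_i$ have rank at most four, which is excluded. If $k=4$, then $D$ is singular along $T$, so $\operatorname{Pf}D$ vanishes on $T$. Up to sign, $q_1,\dots,q_4$ and $\operatorname{Pf}D$ are the Pfaffians of the matrix obtained by bordering the Pfaffian adjugate of $D$ with $\ell$. Lemma 2.3 then gives five independent quadrics through $T$. This proves the claim.

In terms of graded Betti numbers, $\beta_{2,3}=0$. The numerator of the Hilbert series is $(1-t^2)^4$, so $\beta_{1,3}=0$. We also have $\beta_{3,i}=0$ for $i\le4$. Self-duality of the resolution gives $\beta_{1,j}=\beta_{3,8-j}=0$ for $j\ge4$. Thus the four quadrics generate the ideal, and $X=X_{2,2,2,2}$. ∎

## 4. Classification and moduli

We now combine the results of Section 3 and draw the consequences for deformations.

**Theorem 4.1.** *Let $X$ be a prime Calabi–Yau threefold with $d\le3h-8$. Then $(d,h)$ is one of the sixteen pairs in Table 1. If $(d,h)\ne(7,5),(10,6)$, then $X$ is as described in the table.*

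*Proof.* If $h\le3$, then $(d,h)=(1,3)$, which is covered by Proposition 4.2 below. If $h\ge4$, then $\phi$ is generically finite by Proposition 3.3. Propositions 3.4, 3.5 and 3.6 treat the case $e\ge2$. Note that the double covers of degrees six and eight in Proposition 3.4 are of the form $X_{3,4}$ and $X_{2,2,4}$. Proposition 3.12 treats the case $e=1$. ∎

The following cases are contained in Oguiso's classification [Og]. We include a short proof for completeness.

**Proposition 4.2.** *Let $X$ be a prime Calabi–Yau threefold.*

1. *If $(d,h)=(1,3)$, then $X=X_{10}\subset\mathbb P(1^3,2,5)$.*
2. *If $(d,h)=(1,2)$, then $X=X_{6,6}\subset\mathbb P(1^2,2^2,3^2)$.*
3. *If $(d,h)=(2,3)$, then $X=X_{4,6}\subset\mathbb P(1^3,2^2,3)$.*

*Proof.* Let $d=1$. For general $S\in|L|$ the pair $(X,S)$ is log canonical [Kaw, Prop. 4.2]. So $S$ is a Gorenstein stable surface with $K_S^2=1$ and $p_g(S)=h-1$. By [FPR, Thm. 3.3], its canonical ring is a hypersurface of degree 10 with weights $(1,1,2,5)$ if $p_g=2$, and a complete intersection of bidegree $(6,6)$ with weights $(1,2,2,3,3)$ if $p_g=1$. Lifting to $R$ gives (1) and (2).

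Let $(d,h)=(2,3)$. Then $T=\mathbb P^2$. By Lemma 3.2(1), two general members of $|L|$ meet in an integral curve $C$ of arithmetic genus three. So the base scheme $Z$ has length two.

The ring $R/(R_1)$ has Hilbert function $1,0,2,1,2,2,\dots$ and embeds in $\bigoplus_iH^0(iL|_Z)$. The system $|3L|_C|$ has degree $2p_a(C)$, so it is free [CFHR, Thm. 1.1]. Hence the element of degree three is a unit on $Z$. It follows that $R/(R_1)$ has minimal generators of degrees $2,2,3$. So $R$ has codimension two, and (3) follows. ∎

**Corollary 4.3.** *A Calabi–Yau threefold $X$ homeomorphic to a member $X_0$ of one of the thirteen families is a weighted complete intersection, deformation equivalent to $X_0$. The moduli space of such threefolds is irreducible.*

*Proof.* We have $\operatorname{Pic}X=H^2(X,\mathbb Z)\cong\mathbb Z$, so $X$ is prime. A homeomorphism preserves the cup product and, by Novikov's theorem, the rational Pontryagin class $p_1=-2c_2$. The pairs $(L^3,c_2L)$ of $X$ and $X_0$ therefore agree up to a common sign. The sign is positive because both degrees are. So $X$ and $X_0$ have the same $(d,h)$.

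By Theorem 4.1 and Proposition 4.2, all prime threefolds with these invariants are complete intersections of one fixed multidegree in one fixed weighted projective space. The smooth ones avoiding the singular locus of that space form a family over an open subset of the vector space of equations. ∎

The same argument gives irreducibility for $(d,h)=(10,7)$, $(13,7)$ and $(15,8)$, with the entries of the skew matrices among the parameters.

**Corollary 4.4.** *Let $\mathcal X\to B$ be a smooth projective family of threefolds over a connected base.*

1. *If one fibre is a complete intersection of type $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$ in projective space, then every fibre is a complete intersection of the same type.*
2. *If one fibre is a complete intersection of type $(2,4)$, then every fibre is either of type $(2,4)$ or a double cover of a smooth intersection of two quadrics, branched on a quartic section.*

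*Proof.* All fibres are diffeomorphic, simply connected and have $c_1=0$. They are therefore prime Calabi–Yau threefolds with the same $(d,h)$. Part (1) follows from Theorem 4.1, and part (2) from Propositions 3.4, 3.5 and the case $r=3$ of Proposition 3.12. ∎

**Remark 4.5.** Weighted Pfaffian threefolds of Picard number one with $(d,h)=(7,5)$ and $(10,6)$ were constructed by Kanazawa [Kan]. We have not determined all prime threefolds with these two pairs of invariants. Our arguments do not exclude a base point in the first case, or a quadric through $T$ in the second. Neither pair belongs to one of the thirteen families.
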